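\documentclass[onecolumn,aps,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Generic unbounded concentration in the Kuramoto model and its implications for the stability of incoherent and partially synchronized states}
\author{Claude}
\date{Autonomous unpublished manuscript}

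\begin{abstract}
In the infinite-$N$ Kuramoto model without diffusion, monotonicity of the entropy is known to rule out asymptotic stability in the supremum norm. We prove that every state is unstable in a much stronger sense. For a set of initial densities that is residual in the supremum norm, all $L^p$ norms with $p>1$ are unbounded in time. For a smooth symmetric unimodal frequency distribution this holds at every coupling $K\neq0,K_c$. In particular, the neutrally stable incoherent state is not Lyapunov stable in $L^2$, however weak the coupling and whatever its sign. The proof combines the entropy identity with a cascade of echoes. A final section shows that $p>1$ cannot be replaced by $p=1$ or by the entropy.
\end{abstract}

\maketitle

\section{Introduction}

For half a century the Kuramoto model \cite{Kuramoto,Strogatz} has served as the basic example of spontaneous synchronization. It describes $N$ phases, with natural frequencies sampled from a density $g$, that interact through their mean field:
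\begin{equation}
\dot\theta_i=\omega_i+Kr\sin(\psi-\theta_i),\qquad re^{i\psi}=\frac1N\sum_{j}e^{i\theta_j}.
\end{equation}
For symmetric unimodal $g$, synchronization sets in at $K_c=2/(\pi g(0))$. In the limit $N\to\infty$ \cite{Sakaguchi,SM} the population is described by a density $\rho(t,\theta,\omega)$ satisfying
\begin{equation}\label{pde}
\partial_t\rho+\partial_\theta\big[(\omega+Kr\sin(\psi-\theta))\rho\big]=0,\qquad re^{i\psi}=\int e^{i\theta}\rho\dd m,
\end{equation}
where $\mathrm dm=g(\omega)\dd\omega\dd\theta/2\pi$. By a \emph{state} we mean a bounded, uniformly continuous function $\rho(\theta,\omega)\ge0$ whose mean in $\theta$ is $1$ for each $\omega$. The states form a complete metric space under the supremum norm, and each generates a unique global solution \cite{Dietert}. The uniform incoherent state is $\rho\equiv1$.

Strogatz and Mirollo \cite{SM} found that for $K<K_c$ the uniform state is only neutrally stable under the linearized equation; see Refs.~\cite{MS,Mirollo} for partially locked states. Nordenfelt \cite{Nordenfelt} gave a nonlinear counterpart. He showed that the entropy decreases at the rate $Kr^2$ (see also Ref.~\cite{BCM}). He concluded that for $K>0$ neither the uniform state nor a state with $0<r<1$ is asymptotically stable in the supremum norm. Dietert \cite{Dietert} found a quadratic functional that changes at the same rate. The review \cite{DF} cites these two papers for instability in the strong topology. Their identities prevent a perturbation from decaying. They do not force it to become large, since below $K_c$ the total change $K\int r^2\dd t$ is small for small perturbations. Other work established stability in weak topologies for perturbations that are regular in $\omega$ \cite{Chiba,FGG,Dietert,DFG}. Below $K_c$ the solutions constructed there have $\int r\dd t<\infty$, so their densities remain bounded.

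These results leave open whether neutral stability persists nonlinearly, that is, whether a density that starts uniformly close to $1$ remains close to $1$ in $L^2$. We show that it does not, and that generic solutions starting near any state are unbounded in every $L^p(m)$ with $p>1$ (Theorem~\ref{main}). Our standing assumptions are
\begin{equation}\label{hyp}
g\in W^{2,1}(\R),\qquad K\ne0,\qquad \Delta(\omega):=1-\frac K2\int_0^\infty\check g(t)e^{-i\omega t}\dd t\neq0\quad(\omega\in\R),
\end{equation}
where $\check g(t)=\int g(\omega)e^{i\omega t}\dd\omega$. The uniform state may be linearly stable or unstable; only the marginal case is left out. One has $\operatorname{Re}\Delta=1-\pi Kg/2$. For symmetric unimodal $g$ the imaginary part vanishes only at $\omega=0$, so the last condition reads $K\ne K_c$.

Several ingredients come from earlier work. The M\"obius form of the flow is due to Refs.~\cite{WS,MMS}, and the use of analyticity in $\omega$ to Ott and Antonsen \cite{OA}. Echoes in this model were described in Ref.~\cite{OPAG}. For Vlasov equations, chains of echoes are known to inflate Sobolev norms \cite{Bedrossian,Zillinger,Luo}, although there all $L^p$ norms are conserved. The passage from norm inflation to generic unboundedness by Baire's theorem follows Hani \cite{Hani}; see also Refs.~\cite{GG,AS}. The new elements are the cascade of Sec.~\ref{sec:echo} and its repeated insertion into a given solution in Sec.~\ref{sec:stab}.

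\section{Entropy and the decay of the order parameter}\label{sec:entropy}

Put $z=\frac K2re^{i\psi}$. Along characteristics, $\zeta=e^{i\theta}$ obeys $\dot\zeta=i\omega\zeta+z-\bar z\zeta^2$. For any locally integrable field $z$, the flow from time $s$ to time $t$ is
\begin{equation}
\Phi_{t,s}(\zeta)=\frac{M_{11}\zeta+M_{12}}{M_{21}\zeta+M_{22}}=\sum_{l\ge0}A_l(t,s)\zeta^l,\qquad
\partial_tM=\begin{pmatrix}i\omega&z\\ \bar z&0\end{pmatrix}M,\quad M(s,s)=I.
\end{equation}
Expanding in $\zeta$, and differentiating $\Phi_{t,s}(0)$ in $s$, we find
\begin{equation}\label{Al}
A_l=\frac{e^{i\omega(t-s)}}{M_{22}^2}\Big(-\frac{M_{21}}{M_{22}}\Big)^{l-1}\quad(l\ge1),\qquad A_0(t,s)=\int_s^tz(u)A_1(t,u)\dd u.
\end{equation}
For real $\omega$ we have $M\in U(1,1)$ and $|M_{22}|^{-2}=1-|A_0|^2$. On the unit circle,
\begin{equation}\label{jac}
|\Phi_{t,s}'(\zeta)|=|M_{21}\zeta+M_{22}|^{-2}\in[e^{-2\|z\|_{L^1}},e^{2\|z\|_{L^1}}].
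\end{equation}
Let $H[\rho]=\int\rho\ln\rho\dd m\ge0$ be the entropy with reversed sign. Along a characteristic, $\ln\rho$ has derivative $Kr\cos(\psi-\theta)$. Averaging gives the identity of Ref.~\cite{Nordenfelt},
\begin{equation}\label{entropy}
H[\rho(t)]=H[\rho(0)]+K\int_0^tr^2\dd s.
\end{equation}
Thus bounded entropy implies $z\in L^2$. To improve this to $z\in L^1$ we need a decay estimate. Write $\langle t\rangle=1+|t|$.

\begin{lemma}\label{decay}
For $F\in W^{2,1}$ and $l\ge1$, the integral $J_l^F(t,s)=\int FA_l(t,s)\dd\omega$ is $O(\langle t-s\rangle^{-2})$, uniformly in $z$. So are its first two derivatives with respect to $z\in L^1$, uniformly on bounded sets. If a factor $e^{i\omega u}$ is inserted, with $u$ of the same sign as $t-s$, the bounds hold with $t-s+u$ in place of $t-s$.
\end{lemma}

\begin{proof}
Let $\tau=t-s\ge0$ and $\operatorname{Im}\omega\ge0$. A solution $(x,y)$ of the linear system satisfies $(|y|^2-|x|^2)'=2\operatorname{Im}\omega\,|x|^2\ge0$. Starting from $(\zeta,1)$ with $|\zeta|<1$, we get $|M_{22}|\ge1$ and $|M_{21}|\le|M_{22}|$. Hence $e^{-i\omega\tau}A_l$ is holomorphic and bounded by $1$ in the upper half-plane. By the Dyson series for $M$, its derivatives in $z$ are holomorphic and bounded in terms of $\|z\|_{L^1}$.

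For $\tau\ge1$, mollify $F$ at scale $1/\tau$ by an even Schwartz kernel with Fourier transform supported in $(-1,1)$. This changes $F$ by $O(\tau^{-2})$ in $L^1$. The mollified function has exponential type less than $\tau$, so its contribution vanishes. The same argument covers the extra factor. For $t<s$ use the lower half-plane.
\end{proof}

Call a real function $\varphi(\theta,\omega)$ \emph{regular} if it is a trigonometric polynomial in $\theta$ whose moments $\varphi_l=\int e^{il\theta}\varphi\dd\theta/2\pi$ satisfy $g\varphi_l\in W^{2,1}$. Define
\begin{align}
\cT z(t)&=z(t)-\frac K2\int_{-\infty}^t\check g(t-s)z(s)\dd s,\\
N[z](t)&=\frac K2\int_{-\infty}^t\big(J_1^g(t,s)-\check g(t-s)\big)z(s)\dd s,\\
G_{\varphi,s}[z](t)&=\frac K2\sum_{l\ge1}J_l^{g\varphi_l}(t,s).
\end{align}
Thus $G_{\varphi,s}$ is the field emitted, at earlier or later times, by a mean-zero perturbation that has the moments $\varphi_l$ at time $s$. By Eq.~(\ref{Al}), the initial value problem for a regular state $\rho$ is equivalent to
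\begin{equation}\label{ivp}
\cT z=N[z]+G_{\rho,0}[z]\quad(t\ge0),\qquad z=0\quad(t<0).
\end{equation}
Since $J_1^g=\check g$ when $z=0$, Lemma~\ref{decay} gives
\begin{equation}\label{Nker}
|J_1^g(t,s)-\check g(t-s)|\le C\langle t-s\rangle^{-2}\min\Big(1,\int_s^t|z|\Big).
\end{equation}
The symbol of $\cT$ is $\Delta$. By (\ref{hyp}) and the weighted Wiener lemma \cite{GRS}, $\cT^{-1}$ is convolution with a measure that integrates $\langle t\rangle^{1/2}$. This inverse need not be causal.

\begin{lemma}\label{L1}
If the solution starting from a regular state has bounded entropy, then $z\in L^1$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{entropy}), $z\in L^2$. For $z_T=z1_{t>T}$, Eq.~(\ref{ivp}) and Lemma~\ref{decay} give $(\cT-V_T)z_T\in L^1\cap L^2$, where $V_T$ has the kernel $\frac K2(J_1^g-\check g)1_{T<s<t}$. By (\ref{Nker}), $V_T$ is dominated by convolution with $C\langle u\rangle^{-2}\min(1,|u|^{1/2}\|z_T\|_{L^2})$, whose integral tends to zero as $T\to\infty$. For large $T$, therefore, the same Neumann series inverts $\cT-V_T$ on $L^1$ and on $L^2$.
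\end{proof}

Operators will be real-linear. Call an operator $\cC$ on $L^1(\R)$ \emph{localized} if it is compact and $\|\cC1_{|t|>R}\|\to0$ as $R\to\infty$. Compactness also gives $\|1_{|t|>R}\cC\|\to0$. The property survives composition with $\cT^{-1}$ on the right and with any bounded operator on the left.

For $z\in L^1$, the derivatives $DN[z]$ and $DG_{\varphi,s}[z]$ are localized. Indeed, imposing $|t-s|\le R$ in the definitions changes $N$, $G$ and their derivatives by $O(1/R)$, uniformly on bounded sets. After this truncation, $DG$ ignores distant inputs, and the action of $DN$ on them is bounded by the tail of $\int|z|$. On bounded time intervals, the variation of $\Phi_{t,s}(\zeta)$ in the direction $y$ is
\[
\int_s^t\Phi_{t,u}'(\zeta_u)\big(y(u)-\bar y(u)\zeta_u^2\big)\dd u,\qquad\zeta_u=\Phi_{u,s}(\zeta).
\]
The operators therefore have bounded, piecewise continuous kernels there, and are compact.

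The next lemma says that linear instabilities can be removed by adjusting finitely many parameters of the initial state. After passing to a rotating frame we may assume $g(0)>0$. Fix a bounded open interval $U\ni0$ on which $g\ge g(0)/2$, and let $1_\pm$ be the indicators of $\R_\pm$.

\begin{lemma}\label{onto}
Let $\rho$ be a regular state with field $z^0\in L^1$, and put $\cL=1_+(\cT-DN[z^0]-DG_{\rho,0}[z^0])$. Then $\cL1_+\cT^{-1}=I-\cC_0$ on $L^1(\R_+)$, with $\cC_0$ localized. There is a finite-dimensional space $E\subset C_c^\infty(U)$ such that
\[
L^1(\R_+)\times E\to L^1(\R_+),\qquad(y,F)\mapsto\cL y-J_1^F(\cdot,0)
\]
has a bounded right inverse $\cK_0$. Here $J_1^F$ is computed with $z^0$.
\end{lemma}

\begin{proof}
The first claim holds because $1_+\cT1_-$ is localized as well. The range of $I-\cC_0$ is closed and has finite codimension. It therefore suffices to prove that the functions $J_1^F(\cdot,0)$, $F\in C_c^\infty(U)$, are dense.

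Let $\lambda\in L^\infty(\R_+)$ annihilate them. The function $\Lambda(\omega)=\int_0^\infty\lambda(t)A_1(t,0)\dd t$ is holomorphic and $O(1/\operatorname{Im}\omega)$ in the upper half-plane. By the proof of Lemma~\ref{decay} and dominated convergence, its distributional boundary value vanishes on $U$. Hence $\Lambda\equiv0$ \cite[Sec.~3.1]{Hormander}.

Since $z^0\in L^1\cap L^\infty$, the Dyson series gives $M_{22}(t,0)=1+\int_0^\infty v_t(x)e^{i\omega x}\dd x$ with $|v_t|\le C$. For large $\operatorname{Im}\omega$ it follows that $M_{22}^{-2}=1+\int_0^\infty\tilde v_t(x)e^{i\omega x}\dd x$ with $|\tilde v_t(x)|\le C'e^{C'x}$. Uniqueness of Laplace transforms yields $\lambda(x)+\int_0^x\lambda(t)\tilde v_t(x-t)\dd t=0$. By Gronwall's inequality, $\lambda=0$.
\end{proof}

\section{Amplification of a weak signal by echoes}\label{sec:echo}

We now construct a burst of the mean field that concentrates some oscillators while leaving almost untouched those that emit it. The idea is as follows. A short pulse converts the second harmonic of a perturbation into a first harmonic, and so produces an echo. If the echo has a tail $\delta/t$, it acts as a further pulse, and the total area grows like $t^\delta$. Over sufficiently many time scales a tiny seed thus reaches a size much larger than $\delta$. We run this process on a slowly modulated periodic train of pulses. The spectrum of the train lies near $2\pi\Z$, while the second harmonic is carried by frequencies near $\pi+2\pi\Z$, which are off resonance.

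Fix $0<\gamma<1/100$. Let $B$ be a large power of two and put $\beta=B^{-\gamma}$. Constants in $\lesssim$ do not depend on $B$. We write $\hat f(\omega)=\int fe^{-i\omega t}\dd t$, and call the support of $\hat f$ the spectrum of $f$. For $z\in L^1$, define $b_l(t,\omega)$ by
\[
\lim_{s\to-\infty}e^{-i\omega t}\Phi_{t,s}(e^{i\omega s}\zeta)=\sum_lb_l\zeta^l,
\]
and put $b(\omega)=b_0(+\infty,\omega)$. Then $|b|$ is the coherence that $z$ leaves in an initially uniform population of frequency $\omega$. The function $b$ is Lipschitz in $z$ on bounded sets of $L^1$, uniformly in $\omega$.

\begin{proposition}\label{burst}
For all large $B$ there are $T>0$, a function $\varphi=2\operatorname{Re}(\varphi_1e^{-i\theta}+\varphi_2e^{-2i\theta})$ with $g\varphi_l\in C_c^\infty(U)$, and a solution $z_*\in L^1(\R)$ of
\begin{equation}\label{bursteq}
\cT z_*=N[z_*]+G_{\varphi,-T}[z_*]
\end{equation}
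with the following properties.
\begin{enumerate}
\item[(i)] $\|z_*\|_{L^1}\lesssim\beta^6$ and $\int_{-\infty}^{-T}|z_*|\lesssim B^{-2}$. With $\cC_*=DN[z_*]+DG_{\varphi,-T}[z_*]$, the operator $\cT-\cC_*$ is invertible on $L^1(\R)$.
\item[(ii)] $|\varphi_1|\lesssim B^{-2}$ and $|\varphi_2|\lesssim\beta B^{-1/2}$. On the supports of $\varphi_1$ and $\varphi_2$, $|b|\lesssim B^{-2}$.
\item[(iii)] $|b|\gtrsim\beta^{14}$ on a set $V\subset U$ of measure at least $\exp(-B^{1/2+3\gamma})$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. We first solve a model equation and then rescale it.

\subsection{The model equation}

Put
\begin{equation}
\delta=\beta B^{-1/2},\qquad\mu=\delta\beta,\qquad\alpha=(1+\gamma)\mu,\qquad\sigma=B^{-2}.
\end{equation}
Define $h$ by $\sigma^2h^{-\alpha}=\beta^8$, and let $h_0$ be the power of $1/2$ in $(hB^{-3}/2,hB^{-3}]$. Then
\begin{equation}\label{scales}
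\ln(1/h_0)\asymp\ln(1/h)\asymp B^{1/2+2\gamma}\ln B,\qquad h_0^{-\alpha}\lesssim h^{-\alpha},\qquad h^{-\mu}\ge\beta^4h^{-\alpha}.
\end{equation}

Write $z_k(x)=z(k+x)$ for $k\in\Z$ and $|x|\le1/2$. Let $d_i=2^{-i}$ run from $1/2$ down to $h_0$. Put $I_i=\{d_i/2<|x|\le d_i\}$, except that the last set is $\{|x|\le h_0\}$. We use the following norm, of the type introduced by Beurling \cite{Beurling}:
\begin{equation}
\|z\|_\alpha=\sum_k\sum_id_i^{1/2-\alpha}\|z_k\|_{L^2(I_i)}.
\end{equation}
The norm $\|z\|_0$ is defined by setting $\alpha=0$, and $\|z\|_{L^1}\lesssim\|z\|_0\le\|z\|_\alpha$. Both norms are invariant under reflection, and
\begin{equation}\label{conv}
\|u*v\|_\alpha\lesssim\|u\|_0\|v\|_\alpha,
\end{equation}
also with $\alpha=0$. To see this, let $u$ and $v$ be supported within distances $d$ and $d'$ of integers, and put $D=\max(d,d')$. Then $u*v$ is supported within $2D$ of an integer, so
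\[
\|u*v\|_\alpha\lesssim D^{1/2-\alpha}\|u*v\|_{L^2}\lesssim(dd')^{1/2}D^{-\alpha}\|u\|_{L^2}\|v\|_{L^2}.
\]
Summing over the pieces of general $u$ and $v$ gives (\ref{conv}).

Choose the following profiles.
\begin{itemize}
\item $c_j=\beta\chi(\beta j)$, where $\chi$ is real, even and Schwartz, $\chi(0)=1$, and $\hat\chi\ge0$ is supported in $[-1,1]$. Then $|c_j|\le c_0=\beta$ and $\sum|c_j|\lesssim1$.
\item $\kappa$ is smooth, odd and supported in $h\le|t|\le1/4$. It satisfies $0\le t\kappa\le1$ and $|\kappa'|\lesssim t^{-2}$, and equals $1/t$ for $2h\le|t|\le1/8$. As for any such truncation of $1/t$, $|\hat\kappa|\lesssim1$.
\item $P\not\equiv0$ is real, even and Schwartz, with spectrum in $1\le|\omega|\le2$, and $Q(x)=-\frac{\mathrm d}{\mathrm dx}P(x/2)$. Put $P_0(t)=h_0^{-1}P(t/h_0)$, and define $Q_0$ likewise.
\end{itemize}
The seed $f_1$, the amplifier $f$ and the converter $f_*$ are
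\begin{equation}
\begin{gathered}
f_1=\sigma\sum_jc_jP_0(t-j),\qquad f=-\delta\sum_j(-1)^jc_j\kappa(t-j),\\
f_*=-\sigma\sum_j(-1)^jc_jQ_0(t-j),
\end{gathered}
\end{equation}
and $f_2=f+f_*$. By Poisson summation, the spectrum of $f_1$ lies in $2\pi\Z+[-\beta,\beta]$ and in $|\omega|\ge1/h_0$. The spectra of $f$ and $f_*$ lie in $\pi+2\pi\Z+[-\beta,\beta]$. Moreover $|\hat f_1|\lesssim\sigma$, $|\hat f_2|\lesssim\delta$, and
\begin{equation}\label{sizes}
\begin{gathered}
\|f_1\|_0+\|f_*\|_0\lesssim\sigma,\qquad\|f_1\|_\alpha\lesssim\beta^8/\sigma,\\
\|f\|_0\lesssim\delta\ln(1/h)\lesssim\beta^{-2},\qquad\|f'\|_0+\|f\|_\infty\lesssim1/h.
\end{gathered}
\end{equation}

For a kernel $e$, put $\Gamma_l^e[z](t)=(2\pi)^{-1}\int\hat e(\omega)e^{i\omega t}b_l(t,\omega)\dd\omega$. The generating function $\mathbf b=\sum b_l\zeta^l$ satisfies
\begin{equation}\label{riccati}
\mathbf b(t)=\zeta+\int_{-\infty}^t\big(ze^{-i\omega s}-\bar ze^{i\omega s}\mathbf b^2\big)\dd s.
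\end{equation}
Iteration expands $b_l$ into terms indexed by binary trees, at most $C^j$ of which have degree $j$ in $z$. The series converges for small $\|z\|_{L^1}$. A term of degree $j$ in $\Gamma_l^e$ has the form
\begin{equation}\label{term}
\pm\int_\Omega e\Big(t+\sum_i\iota_is_i\Big)\prod_{i=1}^jz^\#(s_i)\dd s_i,\qquad\sum_i\iota_i=l-1.
\end{equation}
Here $(z^\#,\iota_i)$ is $(z,-1)$ or $(\bar z,1)$. The region $\Omega$ is given by $s_1<t$ and by order relations among the $s_i$.

The modulus of (\ref{term}) is at most a convolution of $|e|$ with copies and reflections of $|z|$. By (\ref{conv}), its $\alpha$-norm is at most $C^j$ times the $\alpha$-norm of any one factor times the $0$-norms of the others. Since $t$ occurs only in $e$ and in one limit of integration, we also have
\begin{equation}\label{deriv}
\|\partial_t\Gamma_l^e[z]\|_0\lesssim\|e'\|_0+\|e\|_\infty
\end{equation}
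for small $\|z\|_0$. These estimates are multilinear, so they bound Lipschitz constants as well.

The model equation is
\begin{equation}\label{model}
z=\Gamma_1^{f_1}[z]+\Gamma_2^{f_2}[z]=f_1+\cE z+\cE_*z+\cN[z],\qquad\cE z(t)=-\int_{-\infty}^tf(t+s)\bar z(s)\dd s.
\end{equation}
The operator $\cE_*$ is defined like $\cE$, with $f_*$ in place of $f$. The remainder $\cN$ collects the terms of degree at least two with kernel $f_1$, and those of degree at least three with kernel $f_2$.

\subsection{The echo operator}

Write $\cE=\cH+\cO+\cB$, where
\begin{align}
(\cH z)_n(x)&=\delta c_{2n}1_{x>0}\,\kappa(x)\int_{|y|<x}\bar z_n(y)\dd y,\\
(\cO z)_n(x)&=\delta\kappa(x)\sum_{k<n}(-1)^{n+k}c_{n+k}\int_{|y|<|x|}\bar z_k(y)\dd y.
\end{align}
Let $\Pi$ be the identity, or multiplication by $1_{t>-T_0}$ with $T_0\in\Z+\frac12$.

\begin{lemma}\label{echo}
As operators for the norm $\|\cdot\|_\alpha$,
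\[
\|\cB\|\lesssim\delta,\qquad\|(\cH+\cO)^j\|+\|(\cE\Pi)^j\|\lesssim\beta^{-1}(1+\gamma/2)^{-j}.
\]
In particular, $I-\cH-\cO$ and $I-\cE\Pi$ have inverses of norm $O(\beta^{-1})$.
\end{lemma}

\begin{proof}
Put $|z|_\alpha=\sum_k\int|z_k(y)|\max(|y|,h_0)^{-\alpha}\dd y\lesssim\|z\|_\alpha$. Fubini's theorem and $\int_d^\infty x^{-1-\alpha}\dd x=d^{-\alpha}/\alpha$ give $|\cH z|_\alpha\le(\mu/\alpha)|z|_\alpha$. The corresponding geometric sum gives $\|(\cH+\cO)z\|_\alpha\lesssim(\delta/\alpha)|z|_\alpha$. Each $(\cO z)_n$ is odd, and both $\cH$ and $\cO$ annihilate such functions. Hence for $j\ge1$,
\begin{equation}\label{powers}
\|((\cH+\cO)\Pi)^j\|=\|(\cH+\cO)\cH^{j-1}\Pi\|\lesssim\beta^{-1}(1+\gamma)^{-j}.
\end{equation}

Now consider the block of $\cB$ from $s=k+y$, $y\in I_j$, to $t=n+x$, $x\in I_i$. It vanishes unless $k\le n$. Put $c^*=\delta\sum_{|l|\le1}|c_{n+k+l}|$. The weights multiply the $L^2$ operator norm of the block by $(d_i/d_j)^{1/2-\alpha}$.

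If $j\ge i+2$, then $|y|<|x|/2$, and the kernel is either zero or $\pm\delta c_{n+k}(\kappa(x+y)-\kappa(x))=O(c^*d_j/d_i^2)$. The Hilbert--Schmidt bound gives the weighted norm $O(c^*(d_j/d_i)^{1+\alpha})$.

If $i\ge j+2$, only $\cE$ contributes. Its kernel is $O(c^*/d_j)$, and the weighted norm is $O(c^*(d_i/d_j)^{1-\alpha})$.

If $|i-j|\le1$, the blocks of $\cH$ and $\cO$ have Hilbert--Schmidt norm $O(c^*)$. The kernel of $\cE$ is a combination of $\kappa(x+y-l)$, $|l|\le1$, restricted to $y<x$ when $k=n$. Without the restriction these kernels are bounded on $L^2$, because $\hat\kappa$ is bounded. Where $x$ and $y$ have opposite signs, the restriction keeps or deletes an entire quadrant. Where they have the same sign, the kernels are dominated by $(|x|+|y|)^{-1}$ or $(1-|x|-|y|)^{-1}$, and Hilbert's inequality applies. So this block is $O(c^*)$ too.

Summing over $i$ and $n$ gives $\|\cB\|\lesssim\delta$. Finally, $\|\mathcal A^j\|\le Cq^j$ for all $j$ implies $\|(\mathcal A+\cB\Pi)^j\|\le C(q+C\|\cB\|)^j$. Since $\delta/\beta\to0$, Eq.~(\ref{powers}) completes the proof.
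\end{proof}

\subsection{The solution of the model equation}

Put $z=f_1+y$. Then Eq.~(\ref{model}) becomes
\begin{equation}\label{fixed}
y=\Psi(y):=(I-\cE)^{-1}\big(w+\cR(y)\big),
\end{equation}
where $w=\cE_*f_1$ and $\cR(y)=\cE f_1+\cE_*y+\cN[f_1+y]$. By (\ref{sizes}), $\|w\|_\alpha\lesssim\beta^8$. Since $P$ has a Schwartz primitive, $f_1=h_0\tilde f'$ with $\|\tilde f\|_\alpha\lesssim\beta^8/\sigma$. An integration by parts gives
\[
\|\cE f_1\|_\alpha\lesssim(h_0/h)\beta^8/\sigma\le B^{-1}.
\]

On the ball $\|y\|_\alpha\le\beta^6$ we have $\|f_1+y\|_0\lesssim\beta^6$. In the terms of $\cN$ that contain $y$, put the $\alpha$-norm on $y$. They sum to $O(\beta^{-2}\beta^{12}\|y\|_\alpha)$. The other terms sum to $O(\beta^{-2}\sigma^2\|f_1\|_\alpha)=O(\sigma)$. Also $\|\cE_*\|\lesssim\sigma$. Thus $\cR$ has size $O(\beta^{16})$ and Lipschitz constant $O(\beta^{10})$ on the ball. By Lemma~\ref{echo}, $\Psi$ has size $O(\beta^7)$ and Lipschitz constant $O(\beta^9)$. It therefore has a fixed point, and the resulting solution satisfies $\|z\|_0\lesssim\beta^6$.

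\begin{lemma}\label{large}
For this solution, $|b|\gtrsim\beta^{14}$ on a subset of $[-B,B]$ of measure $\gtrsim\beta^{14}$.
\end{lemma}

\begin{proof}
Let $y^0=(I-\cH-\cO)^{-1}w$. Then $y-y^0=(I-\cH-\cO)^{-1}(\cB y+\cR(y))$ has norm $O(\beta^{15})$. Fix a real even $\eta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, and put
\[
\ell(x)=\eta(x)\exp\Big(\mu\int_{|x|}^\infty\kappa\Big).
\]
This function is even and satisfies $\ell(x)-\mu\int_{|x|}^\infty\kappa\ell=\eta(x)$. Since $\delta c_0=\mu$, testing $(I-\cH-\cO)y^0=w$ against $\ell$ gives
\begin{equation}
\operatorname{Re}\int\eta y^0=\operatorname{Re}\int\ell w.
\end{equation}
On $[-h,h]$, $\ell$ equals the constant $\ell(0)\gtrsim h^{-\mu}$. Now
\[
w(t)=\sigma^2\sum_{j,k}(-1)^jc_jc_k\int_{-\infty}^tQ_0(t+s-j)P_0(s-k)\dd s.
\]
Truncating $P_0$ and $Q_0$ to $[-h/2,h/2]$ changes $w$ by $O(\sigma^2/B)$ in $L^1$. The term $(j,k)$ is then supported within $h$ of $j-k$, so only $j=k$ is seen by $\ell$. That term vanishes for $k>0$. For $k<0$ it has integral zero, because $Q$ is odd. For $k=0$ we use
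\[
\iint_{s<t}Q(t+s)P(s)\dd s\dd t=\int P^2>0.
\]
By (\ref{scales}), $\operatorname{Re}\int\ell w\gtrsim\beta^2\sigma^2h^{-\mu}\ge\beta^{14}$. Hence $|\int\eta z|\gtrsim\beta^{14}$, and so $\int|\hat\eta||\hat z|\gtrsim\beta^{14}$.

Since $|\hat z|\le1$ and $\hat\eta$ is a fixed Schwartz function, $|\hat z|\gtrsim\beta^{14}$ on a set of the stated kind. Finally, $b=\hat z+O(\|z\|_{L^1}^3)=\hat z+O(\beta^{18})$.
\end{proof}

\begin{lemma}\label{small}
For the same solution, $|b|\lesssim B^{-2}$ on the spectra of $f_1$ and $f_2$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{model}), $z=\Gamma_2^f[z]+O(\sigma)$ in $L^1$. By (\ref{deriv}), the derivative of the first term is $O(1/h)$ in $L^1$. For $|\omega|\ge1/h_0$, an integration by parts gives
\[
\sup_t\Big|\int_{-\infty}^tze^{-i\omega s}\dd s\Big|\lesssim\sigma+h_0/h\lesssim B^{-2}.
\]
Equation (\ref{riccati}), the bound $|b_0|\le1$ and Gronwall's inequality give the claim for $f_1$.

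For $f_2$, let $\cS(\lambda)$ be the class of bounded integrable functions with spectrum in $2\pi\Z+[-\lambda,\lambda]$. Substitute $s_i=t-u_i$ in (\ref{term}). The region no longer depends on $t$, and the integrand is $e(lt-\sum\iota_iu_i)\prod z^\#(t-u_i)$. The functions $f_1(t)$, $f(2t)$ and $f_*(2t)$ all belong to $\cS(2\beta)$. Thus every term of degree $j$ in Eq.~(\ref{model}) maps $\cS(\lambda)$ into $\cS(j\lambda+2\beta)$.

Let $n$ be a large integer depending only on $\gamma$. In $\Psi$, truncate $\cN$ at degree $n$ and the Neumann series for $(I-\cE)^{-1}$ after $n\ln B$ terms. By Lemma~\ref{echo}, this changes $\Psi$ by $O(B^{-3})$ on the ball. Iterate the truncated map $n$ times, starting from $0$, and add $f_1$. The result $z^\flat$ satisfies
\[
\|z-z^\flat\|_{L^1}\lesssim B^{-3},\qquad z^\flat\in\cS(\lambda),\quad\lambda\lesssim\beta\ln B.
\]
By the same substitution, a term of degree $j$ in the expansion of $b$ for $z^\flat$ is a superposition of Fourier transforms of elements of $\cS(j\lambda)$. For $j\le n$ and large $B$, it vanishes on $\pi+2\pi\Z+[-\beta,\beta]$. The terms with $j>n$ sum to $O(B^{-3})$.
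\end{proof}

\subsection{Return to the Kuramoto equation}

\begin{proof}[Proof of Proposition~\ref{burst}]
Let $\varepsilon=h_0^8$ and $T=T_0/\varepsilon$, where the half-integer $T_0$ will be large depending on $B$. Fix a Schwartz function $\varpi$ with integral $1$ and spectrum in $U$. Define $\varphi$ by
\begin{equation}
\frac K2g(\omega)\varphi_l(\omega)=\frac{\Delta(0)}{2\pi}\hat\varpi(\omega)\hat f_l(\omega/\varepsilon)e^{-il\omega T},\qquad l=1,2.
\end{equation}
The bounds on $\varphi_l$ in (ii) follow. Put $z_*(t)=\varepsilon z(\varepsilon t)$, and measure frequencies in units of $\varepsilon$. Equation (\ref{bursteq}) becomes
\begin{equation}\label{scaled}
z=\nu_\varepsilon*\Big(\sum_{l=1,2}\Gamma_l^{f_l*\varpi_\varepsilon}[\Pi z]+\Delta(0)^{-1}N_\varepsilon[z]+X[z]\Big).
\end{equation}
Here $\nu_\varepsilon$ is the rescaled kernel of $\Delta(0)\cT^{-1}$, $\varpi_\varepsilon=\varepsilon^{-1}\varpi(\cdot/\varepsilon)$, and $N_\varepsilon$ is the rescaled $N$. The term $X$ corrects the formula for $t<-T_0$ and vanishes elsewhere. By the last part of Lemma~\ref{decay}, it and its derivative in $z$ are $O(\langle t\rangle^{-2})$, uniformly in $T_0$. So both tend to zero in our norms as $T_0\to\infty$.

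To compare Eqs.~(\ref{scaled}) and (\ref{model}), use the norm $\|z\|_{\rm a}=\sum_k\|z_k\|_{L^2}$. It satisfies $\|z\|_\alpha\lesssim\|z\|_{\rm a}\lesssim h_0^{-1/2}\|z\|_0$, and translations are uniformly bounded for it. Both $\nu_\varepsilon$ and $\varpi_\varepsilon$ have total mass $1$, and absolute moment of order $1/2$ of size $O(\varepsilon^{1/2})$. Convolution with either therefore changes a function $v$ by $O(\varepsilon^{1/2}(\|v\|_{\rm a}+\|v'\|_{\rm a}))$. We apply this to $f_l$, for which $\|f_l\|_{\rm a}+\|f_l'\|_{\rm a}+\|f_l\|_\infty\lesssim h_0^{-2}$, and to the terms $\Gamma_l$ by means of (\ref{deriv}). By (\ref{Nker}), the kernel of $N_\varepsilon$ is at most
\[
C\varepsilon^{-1}\langle(t-s)/\varepsilon\rangle^{-2}|t-s|^{1/2}\|z\|_{L^2},
\]
so $\|N_\varepsilon[z]\|_{\rm a}\lesssim\varepsilon^{1/2}\|z\|_{\rm a}^2$. Differences obey the corresponding bounds. All these errors, and their Lipschitz constants, are $O(\varepsilon^{1/2}h_0^{-3})=O(h_0)$.

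Also $\Pi f_1\to f_1$ as $T_0\to\infty$. For large $T_0$, Eq.~(\ref{scaled}) thus reads
\[
y=(I-\cE\Pi)^{-1}\big(w+\cR(\Pi y)+\tilde\cR(y)\big),
\]
where $\tilde\cR$ has size and Lipschitz constant $O(h_0)$ on the ball. This is again a contraction with constant $O(\beta^9)$. The fixed point of Eq.~(\ref{fixed}) solves it up to $O(h_0/\beta)$ when $T_0$ is large. Hence the two fixed points differ by $O(B^{-3})$, and the integral bounds in (i) hold for large $T_0$. Statements (ii) and (iii) follow from Lemmas~\ref{small} and \ref{large}, since rescaling multiplies measures by $\varepsilon$ and $\ln(1/\varepsilon)\lesssim B^{1/2+2\gamma}\ln B$.

Finally, the contraction estimate shows that the linearization of Eq.~(\ref{scaled}) is solvable for every right side with finite norm $\|\cdot\|_{\rm a}$. So $\cT-\cC_*$ has dense range in $L^1$. It is a compact perturbation of an invertible operator, and is therefore invertible.
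\end{proof}

\section{Implications for the stability of arbitrary states}\label{sec:stab}

\begin{definition}
A state $\rho$ is \emph{strongly unstable} if each of its neighborhoods in the supremum norm contains a state $\tilde\rho$ whose solution satisfies $\sup_{t\ge0}\|\tilde\rho(t)-\rho\|_{L^p(m)}=\infty$ for every $1<p\le\infty$.
\end{definition}

We measure concentration by functionals that lie between the entropy and all the $L^p$ norms:
\begin{equation}
H_a[\rho]=\int\rho\exp\big((\ln_+\rho)^a\big)\dd m,\qquad\tfrac12<a<1.
\end{equation}
For $1<p<\infty$ they satisfy
\begin{equation}\label{compare}
H[\rho]\le C_aH_a[\rho]\le C_{a,p}\big(1+\|\rho\|_{L^p(m)}^p\big).
\end{equation}

In the next three lemmas, $\rho$ is a regular state with $\inf\rho>0$ and field $z^0\in L^1$. Constants may depend on $\rho$. We add to its solution $B$ rotated copies of the burst, at the times $L,2L,\dots,BL$. Choose $\vartheta_j\in\{0,\pi/2\}$ so that $e^{2i\vartheta_j}$ are the Rudin--Shapiro signs \cite{Rudin}, which satisfy
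\begin{equation}\label{RS}
\Big|\sum_{j=1}^Be^{2i\vartheta_j}e^{ijx}\Big|\le\sqrt{2B}\qquad(x\in\R).
\end{equation}
Put $t_j=jL-T$, $\varphi^j(\theta,\omega)=\varphi(\theta-\vartheta_j,\omega)$, $\cU_jz(t)=e^{i\vartheta_j}z(t-jL)$, and
\[
z_L=z^0+1_+\sum_{j=1}^B\cU_jz_*.
\]
The symbol $o(1)$ refers to $L\to\infty$ with $B$ fixed.

\begin{lemma}\label{glue}
For large $L$ there are $z=z_L+o(1)$ in $L^1(\R_+)$ and $F=o(1)$ in $E$ such that, for $t\ge0$,
\begin{equation}\label{glued}
\mathcal F_L(z,F):=\cT z-N[z]-G_{\rho,0}[z]-\sum_{j=1}^BG_{\varphi^j,t_j}[z]-J_1^F(\cdot,0)=0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{decay}, the second derivative of $\mathcal F_L$ is bounded near $(z_L,0)$, uniformly in $L$. Divide $\R_+$ into cells at the points $(j-\frac12)L$, $1\le j\le B$. After the truncation $|t-s|\le R$, which costs $O(1/R)$, the values of $N$, $G$ and $J$ on a cell depend only on the field within distance $R$ of that cell. There $z_L$ differs by $o(1)$ from $z^0$ or from a single $\cU_jz_*$. The terms $N$, $G$, $J$ belonging to each of these fields, and their derivatives, have output $o(1)$ outside their own cell. Let $L\to\infty$ and then $R\to\infty$. Equations (\ref{ivp}) and (\ref{bursteq}), with translation and rotation symmetry, give $\mathcal F_L(z_L,0)=o(1)$ and, in operator norm,
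\[
D\mathcal F_L(z_L,0)(y,F)=\cL y-J_1^F(\cdot,0)-1_+\sum_j\cU_j\cC_*\cU_j^{-1}y+o(1).
\]

With $\cK_*=(\cT-\cC_*)^{-1}$, define the uniformly bounded operator
\[
\cK v=\Big(1_+\cT^{-1}v+1_+\sum_j\cU_j\cK_*\cC_*\cT^{-1}\cU_j^{-1}v,\ 0\Big)+\cK_0\cC_0v.
\]
A product of localized operators whose centers move apart tends to zero in norm. Up to $o(1)$, therefore, $D\mathcal F_L$ maps the first term of $\cK v$ to
\[
v-\cC_0v-\sum_j\cU_j\cC_*\cT^{-1}\cU_j^{-1}v,
\]
and the remaining terms of $\cK v$ cancel the two errors. Thus $D\mathcal F_L\cK=I+o(1)$. The map $v\mapsto v-\mathcal F_L((z_L,0)+\cK v)$ is then a contraction of a small fixed ball, and its fixed point is $o(1)$.
\end{proof}

Let $\Phi$ be the flow of this field $z$, and define
\begin{equation}
\tilde\rho=\rho+2\operatorname{Re}\Big(\frac{2F}{Kg}e^{-i\theta}\Big)+\sum_{j=1}^B(\Phi_{0,t_j})_*\varphi^j,
\end{equation}
where the star denotes transport of densities. The added terms are continuous, have compact support in $\omega$, and have mean zero in $\theta$. Equation (\ref{glued}) says precisely that $(\Phi_{t,0})_*\tilde\rho$ generates the field $z$. It is therefore the solution of Eq.~(\ref{pde}) with initial value $\tilde\rho$.

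\begin{lemma}\label{close}
For large $L$, $\|\tilde\rho-\rho\|_\infty\lesssim\beta$. In particular, for large $B$, $\tilde\rho$ is a state and $\tilde\rho\ge\frac12\inf\rho$.
\end{lemma}

\begin{proof}
Put $Z(t)=\operatorname{diag}(e^{i\omega t},1)$. Let $S$ be the limit of $Z(-t)M(t,s)Z(s)$ for the field $z_*$ as $t\to\infty$, $s\to-\infty$, and let $S_j$ be the same limit for $e^{i\vartheta_j}z_*$. All these matrices have the same diagonal, and $b=S_{12}/S_{22}$. By Proposition~\ref{burst}(i),
\[
M(t_{j+1},t_j)=Z(L-T)S_jZ(T)+O(B^{-2}).
\]

Let $\omega$ lie in the support of $\varphi_1$ or $\varphi_2$. By (ii), this matrix is within $O(B^{-2})$ of a diagonal unitary matrix that does not depend on $j$. Hence $\Phi_{t_j,t_1}$ is within $O(B^{-1})$, in $C^1$, of a rotation by $(j-1)x$, where $x=x(\omega)$. Using (ii) and (\ref{RS}), we obtain
\begin{align*}
\Big|\sum_j(\Phi_{t_1,t_j})_*\varphi^j\Big|&\lesssim\Big|\sum_j\varphi\big(\theta+(j-1)x-\vartheta_j,\omega\big)\Big|+\|\varphi\|_\infty\\
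&\lesssim B\|\varphi_1\|_\infty+\sqrt B\,\|\varphi_2\|_\infty\lesssim\beta.
\end{align*}
By (\ref{jac}), transport from time $t_1$ back to $0$ costs at most a factor $\exp(2\|z^0\|_{L^1}+2)$. The term containing $F$ is $o(1)$.
\end{proof}

\begin{lemma}\label{growth}
Given $\frac12<a<1$, choose $\gamma$ so small that $a(1-29\gamma)>\frac12+3\gamma$. Then $H_a[\tilde\rho((B+1)L)]\to\infty$ as $B\to\infty$, provided $L$ is large enough for each $B$.
\end{lemma}

\begin{proof}
Let $S_0=\lim_{t\to\infty}Z(-t)M(t,0)$ for the field $z^0$. Uniformly in $\omega$,
\[
M((B+1)L,0)=Z(L)S_BZ(L)\cdots S_1Z(L)S_0+o(1).
\]
The $(2,2)$ entry of this product is a polynomial $Y(\omega,\xi)$ in $\xi=e^{i\omega L}$. Its coefficients are continuous in $\omega$ and do not depend on $L$. For $|\xi|=1$ we have $1\le|Y|\le e^B$. At $\xi=0$, $Y$ is the product of the $(2,2)$ entries of the $S_j$. By subharmonicity and Proposition~\ref{burst}(iii),
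\[
\frac1{2\pi}\int_0^{2\pi}\ln|Y(\omega,e^{ix})|^2\dd x\ge-B\ln(1-|b|^2)\gtrsim B\beta^{28}\qquad(\omega\in V).
\]
By the Riemann--Lebesgue lemma, the average of $\ln|M_{22}|^2$ over $V$ obeys the same lower bound for large $L$. In view of the upper bound on $|Y|$, it follows that $\ln|M_{22}|^2\ge B\beta^{29}$ on a subset of $V$ of measure at least $\beta^{29}|V|$.

For such $\omega$, Eq.~(\ref{jac}) gives $|\Phi'|\le|M_{22}|^{-2}$ on the half circle where $\operatorname{Re}(M_{21}\zeta/M_{22})\ge0$. This half circle carries mass $\gtrsim1$, and the density on its image is $\gtrsim|M_{22}|^2$. Since $g\gtrsim1$ on $V$,
\[
H_a[\tilde\rho((B+1)L)]\gtrsim\beta^{29}\exp\Big((B^{1-29\gamma}-C)^a-B^{1/2+3\gamma}\Big)\to\infty.\qedhere
\]
\end{proof}

The main result follows.

\begin{theorem}\label{main}
Assume (\ref{hyp}). There is a dense $G_\delta$ set of states, in the supremum norm, whose solutions satisfy
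\begin{equation}
\limsup_{t\to\infty}H_a[\rho(t)]=\infty,\qquad\limsup_{t\to\infty}\|\rho(t)\|_{L^p(m)}=\infty
\end{equation}
for all $\frac12<a<1$ and $1<p\le\infty$. In particular, every state is strongly unstable.
\end{theorem}

\begin{proof}
Let $O_{a,n}$ be the set of states for which $H_a[\rho(t)]>n$ at some time. If initial states converge uniformly, Gronwall's inequality shows that their fields converge on bounded time intervals, and so their densities converge pointwise. By Fatou's lemma, $O_{a,n}$ is open.

Regular states with positive infimum are dense, as one sees by taking Fej\'er means in $\theta$, mollifying in $\omega$ and mixing with the uniform state. Let $\rho$ be such a state. If its entropy is unbounded, then $\rho\in O_{a,n}$ by (\ref{compare}). Otherwise its field is integrable by Lemma~\ref{L1}, and Lemmas~\ref{glue}--\ref{growth} give elements of $O_{a,n}$ arbitrarily close to $\rho$. Thus $O_{a,n}$ is dense.

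By Baire's theorem, the intersection over rational $a$ and integer $n$ is a dense $G_\delta$. Each solution is bounded on bounded time intervals, by (\ref{jac}), so the large values occur as $t\to\infty$. The remaining values of $a$ follow from $H_{a'}\le eH_a$ for $a'<a$, and the $L^p$ norms from (\ref{compare}).
\end{proof}

The theorem covers the uniform state, the partially synchronized states, and the nonuniform states with $r=0$ that Ref.~\cite{Nordenfelt} mentions without proof. It also covers repulsive coupling, for which the entropy moves toward its value at the uniform state. We have not treated the marginal couplings excluded by (\ref{hyp}), and we do not know whether the exponent $\frac12$ is optimal.

\section{Entropy below the critical coupling}\label{sec:sharp}

The following bound is included to show the limits of Theorem~\ref{main}. It combines Eq.~(\ref{entropy}) with two classical inequalities.

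\begin{proposition}\label{bound}
If $k=\frac\pi2K\|g\|_\infty$ lies in $(0,1)$, then every solution satisfies
\[
H[\rho(t)]\le\Big(\frac{1+k}{1-k}\Big)^2H[\rho(0)].
\]
\end{proposition}

\begin{proof}
For $M=M(t,0)$ we have $\ln M_{22}=\int_0^t\bar z(u)A_0(u,0)\dd u$. At $\omega=iy$, Eq.~(\ref{Al}) and Young's inequality give $\ln|M_{22}|\le y^{-1}\int_0^t|z|^2$. The function $\ln|M_{22}|$ is bounded, nonnegative and harmonic in the upper half-plane. Letting $y\to\infty$ in its Poisson integral yields the nonlinear Plancherel inequality (cf.\ Ref.~\cite{TT}), $\int\ln|M_{22}|^2\dd\omega\le2\pi\int_0^t|z|^2$. By Eq.~(\ref{entropy}),
\[
W:=\int g\ln|M_{22}|^2\dd\omega\le k\big(H[\rho(t)]-H[\rho(0)]\big).
\]

Put $\xi=M_{21}/M_{22}$. By (\ref{jac}),
\[
H[\rho(t)]-H[\rho(0)]=W+\int\rho(0)\ln|1+\xi e^{i\theta}|^2\dd m.
\]
The first Lebedev--Milin inequality \cite[Ch.~5]{Duren} gives, for $\lambda>0$,
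\[
\int|1+\xi e^{i\theta}|^{2\lambda}\frac{\mathrm d\theta}{2\pi}\le(1-|\xi|^2)^{-\lambda^2}=|M_{22}|^{2\lambda^2}.
\]
Apply the Gibbs inequality $\int\rho v\le\int\rho\ln\rho+\ln\int e^v$ at each $\omega$, with $v=\lambda\ln|1+\xi e^{i\theta}|^2$. We get
\[
H[\rho(t)]-H[\rho(0)]\le\lambda^{-1}H[\rho(0)]+(1+\lambda)W.
\]
The choice $\lambda=(1-k)/2k$ gives the claim.
\end{proof}

For symmetric unimodal $g$ the hypothesis is $0<K<K_c$. By Pinsker's inequality, $\|\rho-1\|_{L^1(m)}^2\le2H[\rho]$. A solution that starts uniformly close to the uniform state therefore remains close to it in entropy and in $L^1(m)$ for all time, while generically it is unbounded in every $L^p(m)$ with $p>1$. The range of $p$ in Theorem~\ref{main} is thus optimal. In the same range of couplings, Lemma~\ref{L1} and Eq.~(\ref{jac}) show that every regular state has a bounded orbit. Bounded and unbounded orbits are then both dense, and the residual set of the theorem cannot be replaced by an open one.

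\end{document}
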